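# A motivic space associated to a log scheme

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shuklin attached to every fs log scheme $X$ over a field $k$ a rational Voevodsky motive $[X]^{log}$. For perfect $k$ we lift $[X]^{log}[1]$, functorially for all virtual morphisms, to a pointed object of the unstable Morel–Voevodsky category. For $k\subset\mathbb C$ the Betti realization of this object is the suspension of the Kato–Nakayama space. One suspension is optimal: we exhibit a proper one-dimensional $X$ for which the coalgebra $[X]^{log}$ is not the motive of any motivic space.

## 1. Introduction

Let $k$ be a perfect field and $X$ a fine and saturated (fs) log scheme over $k$. When $k\subset\mathbb C$, Kato and Nakayama [KN] attach to $X$ a topological space $X^{log}$. Shuklin [Sh] showed that its rational homology is motivic, by constructing a symmetric monoidal $\infty$-functor
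$$X\longmapsto [X]^{log}\in DM_{gm}(k,\mathbb Q)$$
with this Betti realization. The functor is defined on Howell's category $\mathrm{vLog}_k$ of virtual log schemes [Ho], which also accommodates tangential base points [DPP] and limit fibres of degenerations.

Monoidality makes $[X]^{log}$ a commutative coalgebra, like the motive of a space. The strongest statement one could hope for is therefore that $X^{log}$ itself is motivic, that is, comes from the unstable category $\mathcal H(k)$ of Morel and Voevodsky.

The comparisons with ordinary motivic homotopy theory known to us take place in stable categories. Park [Pa], building on [BPØ], extends all cohomology theories represented by motivic spectra to fs log schemes with ordinary morphisms. Levine [Le] constructs punctured tubular neighborhoods and limit objects for presheaves of spectra, and Déglise, Dubouloz and Østvær [DDØ] construct punctured tubular neighborhoods in $SH$. Tur-Dorvault [TD] treats tangential base points in stable categories of motives and asks for a motivic category with virtual morphisms.

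In this article we show that the hoped-for statement is false, and that it becomes true after exactly one suspension. We write $\Sigma$ for the simplicial suspension, $\mathcal H_\bullet(k)$ for pointed motivic spaces, and $M$, $\widetilde M$ for the rational motive and the reduced rational motive.

**Theorem 1.1.** *There is an $\infty$-functor $\Pi:\mathrm{vLog}_k\to\mathcal H_\bullet(k)$ with the following properties.*

1. *On schemes, $\Pi(X)\simeq\Sigma X_+$ naturally. If $X$ is given by a smooth scheme $\underline X$ and a strict normal crossing divisor $D$, then $\Pi(X)\simeq\Sigma(\underline X-D)_+$.*
2. *The functor $\Sigma^{-1}\Sigma^\infty_{S^1}\Pi$ to motivic $S^1$-spectra is symmetric monoidal, and there is an equivalence of symmetric monoidal functors*
$$\widetilde M\,\Pi(X)[-1]\simeq[X]^{log}.$$
3. *For $k\subset\mathbb C$ and every fs log scheme $X$ there is a homotopy equivalence, natural for virtual morphisms,*
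$$\mathrm{Betti}(\Pi(X))\simeq\Sigma X^{log}_+ .$$
4. *If $\operatorname{char}k=0$, then $\Pi$ takes strict Nisnevich squares and log abstract blow-up squares to pushouts. If in addition $X$ has trivial monodromy (for example, a Zariski fs log structure), then $\Pi(X)$ is built from objects $\Sigma U_+$, with $U$ smooth, by finitely many pushouts.*

**Theorem 1.2.** *Over every perfect field $k$ there is a proper one-dimensional fs log scheme $X$ such that $[X]^{log}$, as a coalgebra in the triangulated category $DM(k,\mathbb Q)$, is not the motive of any object of $\mathcal H(k)$.*

*Moreover, there is no functor $\Pi_0$ from fs log schemes to the homotopy category of $\mathcal H_\bullet(k)$ which extends $U\mapsto U_+$ on smooth schemes and admits a natural isomorphism $\widetilde M\Pi_0\cong[-]^{log}$ extending the usual one.*

Thus $[-]^{log}[n]$, for $n\geq0$, lifts to pointed motivic spaces compatibly with $U\mapsto\Sigma^nU_+$ if and only if $n\ge1$.

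**Example 1.3.** Let $f$ be a proper strictly semi-stable degeneration over a smooth curve over $k\subset\mathbb C$, with a chosen local parameter. Let $X_{\lim}$ be the limit virtual log scheme of [Sh, §15]. Its motive is dual to Shuklin's limit motive $\mathrm{LM}_f$, and its Kato–Nakayama space is homeomorphic to a nearby fibre $X_t(\mathbb C)$ by [NO]. By Theorems 1.1 and 7.1, $\Pi(X_{\lim})$ is a finite motivic space over $k$ with motive $\mathrm{LM}_f^*[1]$ and Betti realization $\Sigma X_t(\mathbb C)_+$.

Let us outline the construction. Over a regular base $S$ we define an unstable category $\mathcal H^{log}(S)$ from normal crossing log schemes and virtual morphisms. Every virtual log scheme has a class in it, and there is a functor $\iota_!:\mathcal H(S)\to\mathcal H^{log}(S)$. The main point is that $\iota_!$ can be inverted at the cost of one suspension.

**Theorem 1.4.** *Let $S$ be a regular separated noetherian scheme of finite dimension. There is a colimit-preserving functor $\Pi_!:\mathcal H^{log}_\bullet(S)\to\mathcal H_\bullet(S)$ with*
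$$\Pi_!\iota_!\simeq\Sigma,\qquad \iota_!\Pi_!\simeq\Sigma .$$
*In particular, $\iota_!$ induces an equivalence on $S^1$-spectra.*

A linear, stable statement of this kind goes back to [Ho]. We construct the right adjoint of $\Pi_!$ by an explicit formula. A log scheme $Y$ determines a torus bundle $T_Y$, functorially for virtual morphisms. If $G$ is a motivic loop space, the motivic localization of $Y\mapsto G(T_Y)$ computes $G$ on the interior of $Y$. The proof uses only the purity and localization theorems of [MV]. The use of $\mathbb A^1$-localization to shrink a neighborhood onto a divisor is inspired by [Le].

A single suspension is also needed for blow-up descent in [MV, §3, Remark 2.30] and [V2]. Wickelgren [Wi] studies a related failure of desuspension for $\mathbb P^1-\{0,1,\infty\}$. Our proof of Theorem 1.2 is instead in the spirit of the Castelnuovo–de Franchis lemma.

Two limitations remain. We prove part 4 of Theorem 1.1 only in characteristic zero, since it uses resolution of singularities. We do not prove that $\Pi(X)$ is finite when $X$ has nontrivial monodromy.

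## 2. Standard virtual log schemes

In Sections 2–4, $S$ is as in Theorem 1.4. Schemes are separated and of finite type over $S$, and presheaves take values in spaces.

### Virtual log schemes

A *virtual log scheme* $X$ is a scheme $\underline X$ with an inclusion $\mathcal O^*\subset\mathcal L_X$ of étale sheaves of abelian groups, such that $\overline{\mathcal L}_X=\mathcal L_X/\mathcal O^*$ is constructible and torsion-free. A morphism $X\to X'$ is a morphism $f$ of schemes together with a map $f^*\mathcal L_{X'}\to\mathcal L_X$ under $\mathcal O^*$. It is *strict* if this map is an isomorphism. An fs log scheme is viewed as a virtual one through $\mathcal L=\mathcal M^{gr}$, and a scheme through $\mathcal L=\mathcal O^*$. Finite products exist. We refer to [Sh, §§2–3] for details.

For $W\to\underline X$ we denote by $X_W$ the scheme $W$ with the pulled-back structure. We say that $X$ has *trivial monodromy* if $\overline{\mathcal L}_X$ is constant on the strata of a finite stratification.

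The log point $pt_{log}=(S,\mathcal O^*\oplus\mathbb Z)$ represents $X\mapsto\Gamma(X,\mathcal L_X)$. The coordinate on $\mathbb A^1_{log}=(\mathbb A^1,j_*\mathcal O^*_{\mathbb G_m})$ gives a morphism $\mathbb A^1_{log}\to pt_{log}$. The strict inclusion of the origin is a section of it.

**Definition 2.1.** A virtual log scheme is *standard* if Zariski locally it has a strict smooth morphism to some $(\mathbb A^1_{log})^r\times pt_{log}^n$. The standard objects form a full subcategory $\mathrm{Std}$, closed under finite products.

A standard $Y$ has a boundary divisor $D_Y$, given locally by $t_1\cdots t_r=0$. Let $j:Y^*\to Y$ be its complement. Then $\mathcal L_Y=j_*j^*\mathcal L_Y$, and a section of $\mathcal L_Y$ is determined by its restriction to a dense open subset. This gives the following.

**Lemma 2.2.** *Let $Y$ be standard. A morphism $Y\to X$ is the same as a morphism $\underline Y\to\underline X$ together with a lift $Y^*\to X$ of its restriction. Two morphisms $Y\to X$ which agree on a dense open subset are equal.* $\square$

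The *interior* $Y^\circ$ is the smooth $Y^*$-scheme of retractions $\mathcal L_{Y^*}\to\mathcal O^*$. Locally it is $Y^*\times\mathbb G_m^n$. There is a tautological morphism $Y^\circ\to Y$. The interior is compatible with products and with strict smooth base change, but it is not functorial for virtual morphisms.

### The torus bundle $T_Y$

Call an object *split* if it is a finite disjoint union of objects $U\times pt_{log}^m$ with $U$ a smooth scheme. Let $Y$ be standard and connected. The group $\Gamma(Y,\mathcal L)/\Gamma(Y,\mathcal O^*)$ embeds in $\Gamma(Y,\overline{\mathcal L})$, so it is free of some finite rank $m$. Lifts of a basis define a morphism
$$Y\to Y^c:=\underline Y\times pt_{log}^m$$
which is bijective on global sections of $\mathcal L$. Hence it is initial among morphisms from $Y$ to split objects. Working componentwise, we get a functor $Y\mapsto Y^c$ on $\mathrm{Std}$.

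Put $T_Y=(Y^c)^\circ$. Every morphism from a smooth scheme to $Y^c$ factors uniquely through $T_Y$. So $T$ is a functor $\mathrm{Std}\to\mathrm{Sm}_S$, and we have natural morphisms
$$Y\longrightarrow Y^c\longleftarrow T_Y. \tag{2.1}$$
They are identities when $Y$ is a scheme.

### Motivic localization

Let $L_{mot}$ be the localization of presheaves on $\mathrm{Std}$, or on smooth schemes over a base, onto $\mathbb A^1$-invariant (strict) Nisnevich sheaves. It is the colimit of the iterates of $L_{Nis}\circ\mathrm{Sing}^{\mathbb A^1}$. The following properties are checked on $\mathrm{Sing}^{\mathbb A^1}$, on $L_{Nis}$ and on sequential colimits.

- **(L1)** For standard $Y$, the restriction $\rho_YE=(W\mapsto E(Y_W))$ to $\mathrm{Sm}_{\underline Y}$ commutes with $L_{mot}$.
- **(L2)** If $A\to B$ is a map of local presheaves and $P\to B$ is arbitrary, then $L_{mot}(A\times_BP)\simeq A\times_BL_{mot}P$. Also, $L_{mot}$ preserves finite products. (See [Hoy, Proposition 3.15].)

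**Definition 2.3.** $\mathcal H^{log}(S)$ is the $\infty$-category of $\mathbb A^1$-invariant strict Nisnevich sheaves $E$ on $\mathrm{Std}$ such that $E(Y)\to E(Y^\circ)$ is an equivalence for all $Y$. For a virtual log scheme $X$, we denote by $\langle X\rangle$ the image in this localization of the presheaf $\mathrm{Hom}(-,X)$ on $\mathrm{Std}$.

The map $Y^\circ\times Y'\to Y\times Y'$ is an isomorphism on interiors, so it is inverted in $\mathcal H^{log}(S)$. Consequently the localization functor, and hence $X\mapsto\langle X\rangle$, preserves finite products.

The inclusion $\iota:\mathrm{Sm}_S\to\mathrm{Std}$ gives an adjunction $\iota_!:\mathcal H(S)\rightleftarrows\mathcal H^{log}(S):\iota^*$, with $\iota_!$ symmetric monoidal. The restriction $\iota^*$ is conservative and preserves limits and filtered colimits.

## 3. From loop spaces to log cohomology theories

### The case of one divisor

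Let $B$ be a smooth $S$-scheme and $t$ the coordinate on $\mathbb A^1_B$. For $W$ smooth over $\mathbb A^1_B$, let $W_0=\{t=0\}$. Let $\mathcal U$ be the presheaf on $\mathrm{Sm}_{\mathbb A^1_B}$ represented by $\{t\neq0\}$. Its value at $W$ is a point if $W_0=\varnothing$, and is empty otherwise.

For a presheaf $A$ put
$$A^{\mathbb G_m}(W)=A(W\times\mathbb G_m),\qquad JA(W)=A(W-W_0).$$
Restriction to the graph of $t$ gives a map $A^{\mathbb G_m}\to JA$. Since $\mathcal U\times JA=\mathcal U\times A$, this map factors through the pushout of presheaves
$$CA:=A^{\mathbb G_m}\sqcup_{\mathcal U\times A^{\mathbb G_m}}(\mathcal U\times A). \tag{3.1}$$
Explicitly, $CA(W)=A(W\times\mathbb G_m)$ if $W_0\ne\varnothing$, and $CA(W)=A(W)$ otherwise.

**Lemma 3.1.** *Let $F\in\mathcal H_\bullet(B)$ and $G=\Omega F$, restricted to $\mathrm{Sm}_{\mathbb A^1_B}$. Then $CG\to JG$ is a motivic equivalence.*

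*Proof:* For $Z\subset V$ closed, let $F_Z(V)$ be the fibre of $F(V)\to F(V-Z)$. Put
$$H(V)=F_{V\times0}(V\times\mathbb A^1),\qquad K(W)=F_{W_0}(W).$$
Then $H$ is a motivic space over $B$, and $K$ and $JG$ are motivic spaces over $\mathbb A^1_B$. The graph $W\to W\times\mathbb A^1$ of $t$ gives a map of fibre sequences
$$\begin{array}{ccccc}
G(W\times\mathbb G_m)&\to&H(W)&\to&F(W\times\mathbb A^1)\\
\downarrow&&\downarrow&&\downarrow\\
G(W-W_0)&\to&K(W)&\to&F(W).
\end{array}$$
The right vertical map is an equivalence. Therefore
$$G^{\mathbb G_m}\simeq JG\times_KH. \tag{3.2}$$
This is the only place where we use that $G$ is a loop space.

Next we identify the map $H\to K$. The deformation space of $(W,W_0)$ is
$$D=\{(w,s,u)\in W\times\mathbb A^2: t(w)=su\},\qquad D_0=\{u=0\}.$$
The fibres of $(D,D_0)$ at $s=1$ and $s=0$ are $(W,W_0)$ and $(W_0\times\mathbb A^1,W_0\times0)$. By purity [MV, §3, Proposition 2.24], restriction to these fibres gives equivalences
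$$K(W)\xleftarrow{\ \sim\ }F_{D_0}(D)\xrightarrow{\ \sim\ }H(W_0).$$
The projection $(w,s,u)\mapsto(w,u)$ induces a map $H(W)\to F_{D_0}(D)$. At $s=1$ this projection is the graph of $t$, and at $s=0$ it is the inclusion of $W_0\times\mathbb A^1$. All of this is functorial in $W$. So $H\to K$ is isomorphic to the restriction $H(W)\to H(W_0)$. This is the unit $H\to i_*i^*H$ for the zero section $i:B\to\mathbb A^1_B$.

The localization theorem [MV, §3, Theorem 2.21] now says that
$$\overline H:=H\sqcup_{\mathcal U\times H}\mathcal U\longrightarrow K$$
is a motivic equivalence. Colimits of presheaves are stable under base change, so (3.1) and (3.2) give $CG\simeq JG\times_K\overline H$. By (L2), $L_{mot}CG\simeq JG$. $\square$

### The general case

For a presheaf $G$ on $\mathrm{Sm}_S$, define a presheaf on $\mathrm{Std}$ by
$$G^{log}:=L_{mot}(G\circ T).$$

**Theorem 3.2.** *Let $F\in\mathcal H_\bullet(S)$ and $G=\Omega F$. Then $G^{log}$ belongs to $\mathcal H^{log}_\bullet(S)$, and $\iota^*G^{log}\simeq G$. In particular, $G^{log}(Y)\simeq G(Y^\circ)$ for every standard $Y$.*

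*Proof:* The second assertion follows from (L1) with $Y=S$. By (L1) again, the first follows if, for every standard $Y$, the map
$$\rho_Y(G\circ T)\longrightarrow\big(W\mapsto G(Y_W^\circ)\big) \tag{3.3}$$
induced by $Y_W^\circ\to Y_W$ is a motivic equivalence. Indeed, the target of (3.3) is local. The question is Zariski local on $Y$, and restriction along smooth morphisms preserves motivic equivalences. So we may take $Y=(\mathbb A^1_{log})^r\times pt_{log}^n$.

Let $C_i,J_i$ be the operations $C,J$ for the coordinate $t_i$ on $\mathbb A^r$. Let $G'=G^{\mathbb G_m^n}$. The target of (3.3) is $J_r\cdots J_1G'$.

The sections $t_1,\dots,t_r$ of $\mathcal L$ and the $n$ generators coming from $pt^n_{log}$ define a map
$$C_r\cdots C_1G'\longrightarrow\rho_Y(G\circ T).$$
This map is an equivalence on each connected $W$ whose divisors $\{t_i=0\}$ are all empty or connected. Indeed, for such $W$ the nonunits among these sections give a basis of $\Gamma(W,\overline{\mathcal L})$. Such $W$ form a basis of the Zariski topology of any smooth $\mathbb A^r$-scheme. So the map is an equivalence on Nisnevich stalks.

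It remains to treat $C_r\cdots C_1G'\to J_r\cdots J_1G'$. Call a map $\varphi$ of presheaves a *strong equivalence* if $\varphi^{\mathbb G_m^a}$ is a motivic equivalence for all $a\geq0$. The operations $C_i$ and $J_i$ commute with $(-)^{\mathbb G_m}$. By (3.1), $C_i$ preserves strong equivalences.

Let $A_m=J_{m-1}\cdots J_1G'$, and let $B=\mathbb A^{r-1}$ have the coordinates $t_i$ with $i\neq m$. Each $A_m^{\mathbb G_m^a}$ is the restriction of the loop space of the pointed motivic space
$$V\mapsto F\big(V[1/t_1\cdots t_{m-1}]\times\mathbb G_m^{n+a}\big)$$
over $B$. By Lemma 3.1, $C_mA_m\to J_mA_m=A_{m+1}$ is a strong equivalence. Hence so is
$$C_r\cdots C_{m+1}C_mA_m\longrightarrow C_r\cdots C_{m+1}A_{m+1}.$$
Composing these maps for $m=1,\dots,r$ finishes the proof. $\square$

## 4. The motivic space of a log scheme

*Proof of Theorem 1.4:* By Theorem 3.2 we have a functor
$$R:\mathcal H_\bullet(S)\to\mathcal H_\bullet^{log}(S),\qquad RF=(\Omega F)^{log},$$
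with $\iota^*R\simeq\Omega$. The functor $\iota^*$ is conservative, and both $\iota^*$ and $\Omega$ preserve limits and filtered colimits. So $R$ preserves them too, and it has a left adjoint $\Pi_!$. Passing to left adjoints gives $\Pi_!\iota_!\simeq\Sigma$.

Let $E\in\mathcal H^{log}_\bullet(S)$. Since $T_Y$ is the interior of $Y^c$, the morphisms (2.1) give natural maps
$$\Omega E(T_Y)\xleftarrow{\ \sim\ }\Omega E(Y^c)\longrightarrow\Omega E(Y).$$
As $\Omega E$ is local, we obtain a map $R\iota^*E\to\Omega E$, natural in $E$. It is an equivalence on $\mathrm{Sm}_S$, hence an equivalence. Passing to left adjoints gives $\iota_!\Pi_!\simeq\Sigma$. After stabilization, $\Sigma^{-1}\Pi_!$ is inverse to $\iota_!$. $\square$

**Definition 4.1.** For a virtual log scheme $X$ we put $\Pi(X):=\Pi_!(\langle X\rangle_+)$.

### First properties

For standard $Y$ we have $\langle Y\rangle\simeq\iota_!Y^\circ$, so $\Pi(Y)\simeq\Sigma Y^\circ_+$.

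Let $X$ be any scheme, viewed as a presheaf on $\mathrm{Sm}_S$. The functor $Y\mapsto\underline Y$ is left adjoint to $\iota$. Hence the left Kan extension of $X$ along $\iota$ is $Y\mapsto\mathrm{Hom}(\underline Y,X)=\mathrm{Hom}(Y,X)$. So $\langle X\rangle\simeq\iota_!X$ and $\Pi(X)\simeq\Sigma X_+$. This proves Theorem 1.1(1).

On $S^1$-spectra we have
$$\Sigma^{-1}\Sigma_{S^1}^\infty\Pi(X)\simeq\iota_!^{-1}\,\Sigma^\infty_{S^1}\langle X\rangle_+,$$
and the right side is a composition of symmetric monoidal functors. This proves the first half of Theorem 1.1(2).

### Realizations

Let $\mathcal C$ be a presentable $\infty$-category. A *log theory* is a functor $\Phi:\mathrm{Std}\to\mathcal C$ which preserves the initial object, takes strict Nisnevich squares to pushouts, and inverts the maps $Y\times\mathbb A^1\to Y$ and $Y^\circ\to Y$. It extends to a colimit-preserving functor $\Phi_!$ on $\mathcal H^{log}(S)$, with
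$$\Phi_!\langle X\rangle=\operatorname*{colim}_{Y\to X,\ Y\in\mathrm{Std}}\Phi(Y).$$
The composition $\Phi_!\iota_!$ is the realization functor on $\mathcal H(S)$ defined by $\Phi|_{\mathrm{Sm}}$. From $\iota_!\Pi_!\simeq\Sigma$ we get the following.

**Corollary 4.2.** *For every log theory $\Phi$, the pointed realization of $\Pi(X)$ is naturally equivalent to $\Sigma(\Phi_!\langle X\rangle)_+$.* $\square$

## 5. Logarithmic descent

From now on $S=\operatorname{Spec}k$ with $k$ perfect. A *log abstract blow-up* $(X'\to X,Z)$ consists of a morphism $X'\to X$ which is proper on underlying schemes, and a strict closed subscheme $Z\subset X$ outside which this morphism is an isomorphism. We write $Z'=X'_Z$ for the preimage of $Z$, which completes the square.

### A criterion for sheaves

We need a variant of Voevodsky's argument for cd-structures [V1] which does not require fibre products.

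Suppose that a small category is equipped with a set of finite families $\{Y_i\to Y\}$, called *distinguished*. Suppose that each family comes with a map of presheaves $P\to Y$, where $P$ is a colimit of representables each of which maps to some $Y_i$ over $Y$. A presheaf $E$ is *excisive* if $E(Y)\simeq\mathrm{Map}(P,E)$ for all these maps. A *simple cover* is a finite composition of distinguished families. We impose two conditions.

- **(a)** Given a distinguished family and a morphism $Y'\to Y$, there is a simple cover of $Y'$ each of whose members factors through some $Y_i$.

By (a), the sieves which contain a simple cover form a Grothendieck topology $\tau$.

- **(b)** Each $P\to Y$ becomes an equivalence after $\tau$-sheafification.

**Lemma 5.1.** *Under (a) and (b), an excisive presheaf $E$ which is $n$-truncated for some $n$ is a $\tau$-sheaf.*

*Proof:* By (b), the sheafification $aE$ is excisive. So the fibre of $E\to aE$ over a section of $aE(Y)$ is a truncated excisive presheaf on the category of objects over $Y$, and its sheafification is terminal. We show that any presheaf $\Theta$ with these properties is terminal, by induction on its truncation level.

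The presheaf of paths between two sections of $\Theta$ has the same properties and a smaller level. By induction, all values of $\Theta$ are therefore empty or contractible. If $\Theta$ is nonempty on the members of a distinguished family, it is contractible on all representables occurring in $P$. It is then contractible on the target of the family. Since $\Theta$ is nonempty on some simple cover of any given object, it is terminal. $\square$

**Lemma 5.2.** *Let $(X'\to X,Z)$ be a log abstract blow-up and $P=X'\sqcup_{Z'}Z$ the pushout of presheaves. Then $P$ is a presheaf of sets, and $P(Y)\to\mathrm{Hom}(Y,X)$ is injective for connected standard $Y$.*

*Proof:* Since $Z'\to X'$ is a monomorphism, $P(Y)$ is the disjoint union of $\mathrm{Hom}(Y,Z)$ and the set of morphisms $Y\to X'$ not factoring through $Z'$. An element of the second set maps a dense open subset of $Y$ into $X'-Z'=X-Z$. Now use Lemma 2.2. $\square$

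### Elementary blow-ups

Let $Y$ be standard. Let $Z\subset\underline Y$ be a smooth nowhere dense closed subscheme having normal crossings with $D_Y$; it is allowed to be a divisor. Let $\underline Y'$ be the blow-up along $Z$, and let $\mathcal L_{Y'}$ be the direct image of $\mathcal L_Y|_{Y^*-Z}$. With their induced structures, $Y'$, $Z$ and $Z'$ are standard. We call the log abstract blow-up $(Y'\to Y,Z)$ *elementary*.

**Lemma 5.3.** *For $F\in\mathcal H_\bullet(k)$, the presheaf $RF$ takes elementary squares to pullbacks.*

*Proof:* By (L2), $RF$ is a group object. Let $\mathcal B$ be the strict Nisnevich sheafification of its classifying space, so that $\Omega\mathcal B=RF$.

By Theorem 3.2, the map from $\rho_Y\mathcal B$ to $W\mapsto F(Y^\circ_W)$ is an equivalence on loops, and its source is a connected sheaf. So $\mathcal B(Y)$ is the union of those components of $F(Y^\circ)$ which are null Nisnevich locally on $\underline Y$. A union of components of an $\mathbb A^1$-invariant presheaf is $\mathbb A^1$-invariant, as one sees by restricting to the zero section. Hence $\mathcal B$ is $\mathbb A^1$-invariant.

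*Step 1: $\mathcal B(Y\times pt_{log})\to\mathcal B(Y\times\mathbb A^1_{log})$ is an equivalence.* Both sides are unions of components of $F(Y^\circ\times\mathbb G_m)$. Let $s$ be a section which is null over a Nisnevich cover $W\to\underline Y\times\mathbb A^1$. We must show that $s$ is null locally on $\underline Y$.

After passing to a Nisnevich cover of $\underline Y$, the zero section lifts to $W$. After shrinking $W$, we may assume that $W\to\underline Y\times\mathbb A^1$ is étale and is an isomorphism over $\underline Y\times0$. By excision, $s$ glues with the null section on $Y^\circ\times_{\underline Y}W$ to a section of $F(Y^\circ\times\mathbb A^1)$. This section is null on $Y^\circ\times0$, so it is null.

It follows that $\mathcal B$ inverts the zero sections $Y\to Y\times\mathbb A^1$ and $Y\times pt_{log}\to Y\times\mathbb A^1_{log}$.

*Step 2: the model case.* Let $\Theta(Y,Z)$ be the total fibre of $\mathcal B$ on the elementary square. Suppose that
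$$Y=(\mathbb A^1_{log})^a\times\mathbb A^b\times Q$$
with $Q$ standard, and that $Z$ is the zero section. By Step 1, $\mathcal B(Y)\simeq\mathcal B(Z)$. Locally on $\mathbb P^{a+b-1}$, the inclusion $Z'\to Y'$ has the form $Y_1\times pt_{log}\to Y_1\times\mathbb A^1_{log}$. By Step 1 and Zariski descent, $\mathcal B(Y')\simeq\mathcal B(Z')$. So $\Theta(Y,Z)$ is contractible.

*Step 3: the general case.* The lemma is Zariski local on $Y$, and is trivial away from $Z$. So we may assume that there is a strict étale morphism
$$Y\to(\mathbb A^1_{log})^a\times\mathbb A^b\times Q_0$$
with $Q_0$ standard, such that $Z$ is the preimage of the zero section. Let $Q=(Q_0)_{\underline Z}$ and $N=(\mathbb A^1_{log})^a\times\mathbb A^b\times Q$. Take the fibre product of $Y$ and $N$ over their common target, and remove the complement of the diagonal in $\underline Z\times_{\underline Q_0}\underline Z$. We get strict étale morphisms $Y\leftarrow W\to N$ which are isomorphisms over $Z$.

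The Nisnevich squares for $W\to Y$ and for the blow-ups $W'\to Y'$ have the same open part. Hence $\mathcal B(Y)\simeq\mathcal B(Y')\times_{\mathcal B(W')}\mathcal B(W)$, and so $\Theta(Y,Z)\simeq\Theta(W,Z)$. The same holds for $N$. By Step 2, $\Theta(Y,Z)$ is contractible.

Thus $\mathcal B(Y)\to\mathcal B(Y')\times_{\mathcal B(Z')}\mathcal B(Z)$ has contractible fibre over the base point. It therefore induces an equivalence on loop spaces. $\square$

### Descent in characteristic zero

**Lemma 5.4.** *Let $\operatorname{char}k=0$, and let $X$ be nonempty and reduced with trivial monodromy. There is a log abstract blow-up $(Y\to X,Z)$ with $Y$ standard and $\dim Z,\ \dim Z'<\dim X$.*

*Proof:* Choose a smooth dense open $U$ on each component of which $\mathcal L\cong\mathcal O^*\oplus\mathbb Z^n$ for some $n$. Choose a resolution $\underline Y\to\underline X$ which is an isomorphism over $U$, such that the complement of $j:U\to\underline Y$ is a strict normal crossing divisor [Hi]. Put $\mathcal L_Y=j_*\mathcal L_U$ and $Z=X-U$. $\square$

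*Proof of Theorem 1.1(4):* A strict Nisnevich square pulls back, along any morphism from a standard object, to a strict Nisnevich square in $\mathrm{Std}$. Colimits of presheaves are stable under base change, so $\langle-\rangle$ takes such a square to a pushout. Hence so does $\Pi$.

On $\mathrm{Std}$, distinguish the empty family over $\varnothing$, with $P$ the initial presheaf. Distinguish also the families given by strict Nisnevich squares and by elementary squares, with $P$ the pushout. We make the following claim.

$(*)$ *If $(X'\to X,Z)$ is any log abstract blow-up and $Y\to X$ is a morphism with $Y$ standard, then $Y$ has a simple cover whose members factor through $X'$ or $Z$.*

We may assume that $Y$ is connected and does not map into $Z$. By [RG] there is an ideal $I$ on $\underline Y$, whose zero set is the preimage of $Z$, such that the blow-up of $I$ maps to $\underline X'$ over $\underline X$. By Hironaka's principalization theorem [Hi, Main Theorem II], there is a tower $Y_N\to\dots\to Y_0=Y$ of elementary blow-ups, with centres over $Z$, such that $I$ becomes invertible on $Y_N$ with zero set contained in the boundary. Then $\underline Y_N$ maps to $\underline X'$, and $Y_N^*$ maps to $X-Z=X'-Z'$. By Lemma 2.2, $Y_N\to X$ factors through $X'$. The centres together with $Y_N$ form the required cover, which proves $(*)$.

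Condition (a) follows from $(*)$, and from base change in the Nisnevich case. By $(*)$ and Lemma 5.2, for every log abstract blow-up the map $X'\sqcup_{Z'}Z\to X$ of presheaves on $\mathrm{Std}$ is $\tau$-locally bijective. This gives (b) for elementary squares. For Nisnevich squares, (b) is standard.

We now show that $RF$ is a $\tau$-sheaf. We may replace $F$ by its base component, since this does not change $\Omega F$. By Morel's theorem [Mo, Chapter 6], the Nisnevich Postnikov truncations of a pointed connected motivic space over a perfect field are motivic spaces. Also $F\simeq\lim\tau_{\le n}F$, because Nisnevich cohomological dimensions are finite. Hence $RF\simeq\lim R\tau_{\le n}F$. Each term is truncated by Theorem 3.2 and excisive by Lemma 5.3. By Lemma 5.1 each term is a $\tau$-sheaf, and so is the limit.

By adjunction, $\Pi$ takes every log abstract blow-up square to a pushout. Since $\langle X\rangle=\langle X_{red}\rangle$, the finiteness statement follows from Lemma 5.4 by induction on dimension. $\square$

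## 6. Comparison with $[X]^{log}$

We use the following results of Shuklin.

- **(S1)** [Sh, §7] The functor $[-]^{log}:\mathrm{vLog}_k\to DM_{gm}(k,\mathbb Q)$ is symmetric monoidal and extends the usual motive of a scheme. The motive $[X]^{log}$ is dual to $f_*\mathbb Q^{log}_X$, where $f$ is the structure morphism and $\mathbb Q^{log}_X$ is a constructible rational étale motivic sheaf on $\underline X$. Its formation commutes with strict pullback.
- **(S2)** [Sh, Corollary 13.6 and Remark 13.7] The functor $[-]^{log}$ takes log abstract blow-up squares to pushouts. If $Y$ is given by a smooth scheme with a strict normal crossing divisor, then $[Y^*]\to[Y]^{log}$ is an equivalence.

For $c\in DM(k,\mathbb Q)$ put $E_c(X)=\mathrm{Map}([X]^{log},c)$. The functor $f_*$ preserves colimits, and $c$ is a colimit of dualizable objects. So (S1) gives
$$E_c(X)\simeq\mathrm{Map}(\mathbb Q_X,\mathbb Q^{log}_X\otimes f^*c).$$
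Rational motivic sheaves satisfy $h$-descent [CD, Theorems 14.3.4 and 16.2.18]. Hence $E_c$ has descent for strict $h$-covers.

Applying (S2) to $(\mathbb A^1_{log}\to\mathbb A^1,0)$ gives $[pt_{log}]^{log}\simeq[\mathbb A^1_{log}]^{log}$. It follows that $\mathbb G_m\to pt_{log}$ induces an equivalence of motives. By monoidality and Zariski descent, $\Phi=[-]^{log}|_{\mathrm{Std}}$ is a log theory.

### Covers by standard objects

On $\mathrm{vLog}_k$ we distinguish three kinds of families: the empty family over $\varnothing$; the families $\{X',Z\}$ given by log abstract blow-ups; and strict proper surjections. In the last case $P$ is the realization of the Čech nerve. Each $E_c$ is excisive.

**Lemma 6.1.** *Let $(X'\to X,Z)$ be a log abstract blow-up and $V\to X$ any morphism. Then $V$ has a simple cover by connected standard objects, each factoring through $X'$ or $Z$.*

*Proof:* We use induction on $\dim V$. Covering $V$ by the disjoint union of its reduced irreducible components, and splitting this union, we may assume that $\underline V$ is integral.

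If $V$ maps into $Z$, put $V_1=\underline V$. Otherwise, let $V_1\subset\underline V\times_{\underline X}\underline X'$ be the closure of the part lying over $X-Z$. Some integral finite cover of $V_1$ has a dense open subset $O$ on which the pullback of $\mathcal L_V$ is $\mathcal O^*\oplus\mathbb Z^n$. In the second case we choose $O$ over $X-Z$.

By de Jong [dJ, Theorem 4.1], this cover has a smooth connected alteration $\underline Y$ in which the complement of the preimage of $O$ is a strict normal crossing divisor $D$. Let $\mathcal L_Y$ be the direct image of the pullback of $\mathcal L_V$ to $\underline Y-D$. Then $Y$ is standard, and by Lemma 2.2 it factors through $Z$ or $X'$.

The morphism $V_{\underline Y}\to V$ is a strict proper surjection, and $(Y\to V_{\underline Y},V_D)$ is a log abstract blow-up. The induction hypothesis applies to $V_D$. $\square$

The lemma gives condition (a). Taking $Z=X=V$, it also shows that every object is covered by connected standard ones. Condition (b) follows from Lemma 5.2 for blow-ups, and holds for the Čech nerve of any cover.

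**Lemma 6.2.** *Each $[X]^{log}$ is connective for the homotopy $t$-structure on $DM(k,\mathbb Q)$.*

*Proof:* Motives of smooth schemes are connective. Connective objects are stable under colimits, extensions and retracts. We use induction on $\dim X$, and by (S2) we may assume that $\underline X$ is integral.

The proof of Lemma 6.1 gives a standard $Y$ and a morphism $Y\to X$ which is an alteration of underlying schemes and is generically strict. Choose a dense open $j:U\to X$ over which it is a strict morphism $q$, composed of a finite universal homeomorphism and a finite étale surjection. Let $Z=X-U$.

By (S1) and localization, the cofibres of $[Z]^{log}\to[X]^{log}$ and $[Y_Z]^{log}\to[Y]^{log}$ are dual to
$$f_*j_!\mathbb Q_U^{log}\qquad\text{and}\qquad f_*j_!q_*q^*\mathbb Q^{log}_U.$$
With rational coefficients the unit $\mathrm{id}\to q_*q^*$ splits. So the first cofibre is a retract of the second. The motives $[Y]^{log}\simeq[Y^\circ]$, $[Y_Z]^{log}$ and $[Z]^{log}$ are connective, and the lemma follows. $\square$

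*End of the proof of Theorem 1.1(2):* Let $u:\mathrm{Std}\to\mathrm{vLog}_k$ be the inclusion. The counit $u_!u^*X\to X$ in presheaves is an equivalence on standard objects. Since these cover every object, the counit is an isomorphism on all homotopy sheaves. It is therefore inverted by truncated sheaves.

If $c$ is homologically bounded above, then $E_c$ is a truncated sheaf by Lemmas 6.2 and 5.1. So the map
$$\Phi_!\langle X\rangle\longrightarrow[X]^{log} \tag{6.1}$$
is inverted by $\mathrm{Map}(-,c)$ for all such $c$. The homotopy $t$-structure is nondegenerate [De], so (6.1) is an equivalence. By Corollary 4.2, $\widetilde M\Pi(X)\simeq[X]^{log}[1]$.

Finally, the counit is a transformation between functors of $X$ which preserve finite products. The map (6.1) is obtained from it by applying the symmetric monoidal extension of $[-]^{log}$ to presheaves. So the equivalence is monoidal. $\square$

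## 7. Betti realization of $\Pi(X)$

Let $k\subset\mathbb C$. A point of $X^{log}$ is a point $x\in\underline X(\mathbb C)$ together with a homomorphism $\mathcal L_x\to S^1$ extending the argument on units. The space $X^{log}$ is functorial for virtual morphisms and compatible with strict base change; see [Ho], [DPP].

Call $X$ *generated* if there is a surjection $\mathcal O^*\oplus\mathbb Z^n\to\mathcal L_X$. Call it *coherent* if it is generated étale locally. Standard objects, fs log schemes and the objects $X_{\lim}$ of Example 1.3 are coherent. Both notions are stable under strict base change.

**Theorem 7.1.** *For coherent $X$ there is a natural equivalence $\mathrm{Betti}(\Pi(X))\simeq\Sigma X^{log}_+$.*

*Proof:* Suppose first that $X$ is generated. The kernel of the surjection projects isomorphically onto a constructible subsheaf of the constant sheaf $\mathbb Z^n$. This subsheaf is generated by finitely many vectors $a_i\in\mathbb Z^n$ over Zariski open sets $U_i$. So $X$ has trivial monodromy.

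The vector $a_i$ maps to a unit $f_i$ on $U_i$. The space $X^{log}$ is the closed subset of $\underline X(\mathbb C)\times(S^1)^n$ consisting of the pairs $(x,\theta)$ with $\theta^{a_i}=f_i(x)/|f_i(x)|$ whenever $x\in U_i$. It follows that, for coherent $X$, the space $X^{log}$ is metrizable, locally semialgebraic and proper over $\underline X(\mathbb C)$. In particular it is an absolute neighborhood retract.

For a log abstract blow-up of coherent objects, $X'^{log}\sqcup Z^{log}\to X^{log}$ is a proper surjection. It exhibits $X^{log}$ as the topological pushout of the square. The closed inclusion $Z'^{log}\subset X'^{log}$ of absolute neighborhood retracts is a cofibration. So this square is a homotopy pushout. A strict étale cover induces a surjective local homeomorphism, so $X\mapsto X^{log}$ also has descent for such covers [DI].

Let $Y$ be standard. Locally, $Y^{log}$ is the product of $(S^1)^n$ and a manifold with boundary whose interior is $Y^*(\mathbb C)$. So $Y^\circ(\mathbb C)\to Y^{log}$ is a homotopy equivalence, and $\Phi(Y)=Y^{log}$ is a log theory. Corollary 4.2 gives a natural map
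$$\mathrm{Betti}(\Pi(X))\simeq\Sigma(\Phi_!\langle X\rangle)_+\longrightarrow\Sigma X^{log}_+,$$
which is an equivalence for standard $X$.

Its source takes log abstract blow-ups to pushouts, by Theorem 1.1(4). It also has strict étale descent. Indeed, the augmented Čech nerve of a strict étale cover of $X$ is the colimit of its pullbacks to the standard objects over $X$, and $\Phi$ has descent for these pullbacks.

We now use induction on $\dim X$. By étale descent we may assume that $X$ is generated, and we may take it reduced. Then Lemma 5.4 reduces us to a standard object and two coherent objects of smaller dimension. $\square$

This proves Theorem 1.1(3), and completes the proof of Theorem 1.1.

## 8. The suspension cannot be removed

Choose an elliptic curve $E/k$ which is not supersingular. Put
$$A=E\times E,\qquad \underline X=(E\times0)\cup(0\times E),\qquad L=\mathcal O_A(\underline X).$$
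The line bundle $L$ is ample and symmetric. Give $A$ the log structure of the diagonal $\Delta$, and let $X$ be $\underline X$ with the restricted log structure. This structure is supported at the node, where it is that of $pt_{log}$. Let
$$\psi:[X]^{log}\to M(A)$$
be the morphism of coalgebras induced by the map from $X$ to the scheme $A$.

Fix a prime $\ell\neq\operatorname{char}k$. We write $H_*$ for geometric $\ell$-adic homology with $\mathbb Q_\ell$-coefficients, extended to $DM(k,\mathbb Q)$ by colimits. We view $c_1(L)$ as a morphism $M(A)\to\mathbb Q(1)[2]$.

### The homology of $X$

**Lemma 8.1.** *We have $c_1(L)\circ\psi=0$. The space $H_2([X]^{log})$ has dimension one, and $H_2(\psi)\neq0$.*

*Proof:* Both $L$ and $\mathcal O(\Delta)$ restrict to $\mathcal O_E(0)$ on each of the two components of $\underline X$. So their first Chern classes agree on $[\underline X]$, which is a direct summand of $[E]\oplus[E]$. By (S2), $\psi$ factors through $[A-\Delta]$, where $c_1(\mathcal O(\Delta))$ vanishes. This proves the first assertion.

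The log abstract blow-up $(X\to\underline X,\text{node})$ gives an exact sequence
$$0=H_2(\mathbb G_m)\to H_2([X]^{log})\to H_2(\underline X)\to H_1(\mathbb G_m).$$
So $H_2([X]^{log})$ is a nonzero subspace of the two-dimensional space $H_2(\underline X)$, and the latter injects into $H_2(A)$. The subspace is killed by $c_1(L)$, while $H_2(\underline X)$ is not. $\square$

### An obstruction for motivic spaces

For $m\geq1$, let $W\to A$ be the $\mathbb G_m$-torsor of $L^m$. For a closed subscheme $\Gamma\subset A$, let $W_\Gamma$ be its restriction.

**Lemma 8.2.** *Let $k$ be algebraically closed and $U$ smooth and connected.*

1. *If $U\to A$ has two-dimensional image, then $H_2(U)\to H_2(A)$ has rank at least $2$.*
2. *If $\dim\Gamma\le1$ and $U\to W_\Gamma$ has two-dimensional image, then $H_2(U)\to H_2(W_\Gamma)$ has rank at least $2$.*

*Proof:* Let $U\to V$ be a dominant morphism of smooth connected varieties. Then the kernel of $H^2(V)\to H^2(U)$ lies in the span of the divisor classes. Indeed, the trace for a generically finite multisection shows that an element of the kernel vanishes on a dense open subset of $V$. Purity then gives the claim.

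Since $b_2(A)=6$ and the geometric Picard number of $A$ is at most $4$, part 1 follows.

In part 2, $U$ dominates $W_C$, where $C$ is the normalization of a one-dimensional component of $\Gamma$. The curve $C$ has genus $g\geq1$, and $L$ has positive degree on it. By the Gysin sequence, $H^2(C)\to H^2(W_C)$ is zero and $H^2(W_C)\cong H^1(C)(-1)$. As $\mathrm{Pic}(C)\to\mathrm{Pic}(W_C)$ is surjective, all divisor classes on $W_C$ vanish. So $H^2(W_C)$ injects into $H^2(U)$.

The maps $H^2(W_\Gamma)\to H^1(\Gamma)(-1)\to H^1(C)(-1)$ are surjective. Hence $H^2(W_\Gamma)\to H^2(U)$ has rank $2g$. $\square$

**Proposition 8.3.** *Let $\mathcal Y\in\mathcal H(k)$ satisfy $\dim H_2(\mathcal Y)\le1$. Let $\varphi:M(\mathcal Y)\to M(A)$ be a morphism of coalgebras in the triangulated category $DM(k,\mathbb Q)$ with $c_1(L)\circ\varphi=0$. Then $H_2(\varphi)=0$.*

*Proof:* We may assume that $k$ is algebraically closed. As a presheaf, $\mathcal Y$ is a filtered colimit of finite colimits of smooth schemes. Let $z\in H_2(\mathcal Y)$. Choose terms
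$$\mathcal Y_0\to\mathcal Y_1\to\mathcal Y_2$$
of this system such that $z$ comes from a class $z_0\in H_2(\mathcal Y_0)$ and both maps have rank at most $1$ on $H_2$. This is possible because each term has finite-dimensional homology. We keep the notation $\varphi$ for the restriction to $M(\mathcal Y_2)$.

*Step 1: a map to $W$.* Let $\alpha:M(A)\to A_{\mathbb Q}$ be the canonical map to the homotopy invariant sheaf with transfers $A\otimes\mathbb Q$. For smooth $U$, the space $\mathrm{Map}(M(U),A_{\mathbb Q})$ is the set $A(U)\otimes\mathbb Q$. Likewise $\mathrm{Map}(M(U),\mathbb Q(1)[2])$ is the rationalized Picard groupoid of $U$. Finite limits commute with rationalization, so the same descriptions hold for $\mathcal Y_2$.

Hence there are a map of presheaves $f:\mathcal Y_2\to A$ and an integer $N\geq1$ with
$$\alpha\circ M(f)=N\alpha\circ\varphi=\alpha\circ M([N])\circ\varphi .$$
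By [AEH, Theorem 7.1.1], the iterated diagonals followed by $\alpha^{\otimes n}$ give an isomorphism $M(A)\cong\bigoplus_n\mathrm{Sym}^nA_{\mathbb Q}$. So a morphism of coalgebras into $M(A)$ is determined by its composition with $\alpha$. We conclude that $M(f)=M([N])\circ\varphi$.

It follows that $H_2(f)=N^2H_2(\varphi)$ and $c_1(f^*L)=N^2c_1(L)\circ\varphi=0$. So $f^*L^m$ is trivial for some $m\geq1$, and $f$ lifts to a map $\mathcal Y_2\to W$.

*Step 2: the image is a curve.* Let $U\to\mathcal Y_1$ be one of the finitely many connected smooth schemes from which $\mathcal Y_1$ is built. The map $H_2(U)\to H_2(A)$ factors through $H_2(\mathcal Y_1)\to H_2(\mathcal Y_2)$, so it has rank at most $1$. By Lemma 8.2(1), the image of $U$ in $A$ has dimension at most $1$. Therefore $\mathcal Y_1\to W$ factors through $W_\Gamma$ for a closed $\Gamma\subset A$ of dimension at most $1$.

Apply the same argument to $\mathcal Y_0\to\mathcal Y_1\to W_\Gamma$, using Lemma 8.2(2). It shows that $\mathcal Y_0\to W$ factors through a closed subscheme $\Gamma'\subset W$ of dimension at most $1$.

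Since $L$ is ample, $W$ contains no proper curve. So $\Gamma'$ is affine and $H_2(\Gamma')=0$. Hence $N^2H_2(\varphi)(z)=H_2(f)(z_0)=0$. $\square$

*Proof of Theorem 1.2:* Suppose that $M(\mathcal Y)\cong[X]^{log}$ as coalgebras. By Lemma 8.1, the composition of this isomorphism with $\psi$ contradicts Proposition 8.3.

Now suppose that $\Pi_0$ exists. It gives a pointed map $\Pi_0(X)\to A_+$ whose reduced motive is $\psi$. The scheme $A_+=A\sqcup\operatorname{Spec}k$ is $\mathbb A^1$-local, so this is a map of sheaves. It splits its source as $\mathcal Y_+\vee\mathcal Y'$, where $\mathcal Y$ is the preimage of $A$.

Thus $M(\mathcal Y)$ is a direct summand of $[X]^{log}$. The morphism $\psi$ vanishes on the complementary summand, and on $M(\mathcal Y)$ it is induced by a map $\mathcal Y\to A$. By Lemma 8.1, this map again contradicts Proposition 8.3. $\square$
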